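\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tup}[1]{\underline{#1}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The strong Lefschetz property by Frobenius descent]{The strong Lefschetz property of monomial complete intersections by Frobenius descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Cook classified the artinian monomial complete intersections with the strong Lefschetz property in two cases: in characteristic
    two, and in any characteristic when the generators share one degree. We give a short, self-contained proof of both
    classifications, valid over every field.

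    Both are read off from one family of inequalities that decides the property for all exponents and any number of variables.
    Its proof uses only the $\mathfrak{sl}_2$ commutator familiar from characteristic zero and the Frobenius map.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a field of characteristic $p \geq 0$, and let $A$ be a graded artinian quotient of $R = K[x_0, \ldots, x_n]$.
A linear form $L$ is a {\em strong Lefschetz element} of $A$ if each of the maps $\times L^c : [A]_k \to [A]_{k+c}$ is injective or
surjective. When such a form exists, $A$ has the {\em strong Lefschetz property}. The starting point of the subject is the
following theorem of Stanley, for which Watanabe, and Reid, Roberts, and Roitman, gave further proofs.

\begin{theorem}[\cite{St, Wa, RRR}] \label{thm:zero}
    If $p = 0$, then $R/(x_0^{d_0}, \ldots, x_n^{d_n})$ has the strong Lefschetz property for all positive integers $d_0, \ldots, d_n$.
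\end{theorem}

Cook~\cite[Theorems~7.1 and~7.2]{Co} found what replaces this statement when $p = 2$, and when $d_0 = \cdots = d_n$. His proofs
draw on a determinant evaluation of Proctor~\cite{Pr}, Han's theorem on syzygy gaps~\cite{Han}, several families of explicit syzygies,
and the work of Kustin and Vraciu~\cite{KV} on the weak Lefschetz property. Arbitrary exponents were then treated by Lundqvist and
Nicklasson~\cite{LN} in three or more variables, and by Nicklasson~\cite{Ni} in two variables, again through Han's theorem.
Recently Kyomuhangi, Marangone, Raicu, and Reed~\cite{KMRR} reproved the full classification using Renaud's algorithm for
multiplication in the Green--Han--Monsky ring.

In this note we prove Cook's two theorems (Theorems~\ref{thm:two} and~\ref{thm:equal}) with none of these tools. We show in
Theorem~\ref{thm:criterion} that, for $p > 0$, the property holds exactly when
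\[
    |d_0 - qu_0| + \cdots + |d_n - qu_n| \geq n(q-1)
\]
for all powers $q$ of $p$ and all positive integers $u_0, \ldots, u_n$. The idea is that a failure of the property can always be
exhibited by a power of $x_0 + \cdots + x_n$ whose exponent is divisible by $p$. When the inequalities hold, the Frobenius map lets us
repeat this step and make the exponent divisible by any power of $p$. That is absurd, since the exponent is bounded by the socle degree.

The criterion is a compact form of the known classification, so the contribution here is the proof. Several of its ingredients
come from earlier work. The commutator in Lemma~\ref{lem:lower} belongs to the $\mathfrak{sl}_2$ proof of
Theorem~\ref{thm:zero} (see~\cite{Wa}). Exhibiting failure by a monomial, as in the easy half of Theorem~\ref{thm:criterion}, is
the method of~\cite{LN} and~\cite[Section~3]{Ni}. Sorting monomials by their exponents modulo $q$ goes back at least to Han and
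Monsky~\cite{HM}. The argument closest to ours is LaClair's description of the weak Lefschetz property by taxicab
inequalities~\cite{La}, and we borrow the descent and the lift that he uses. His proof rests on a structure theorem for Jordan
blocks of size prime to $p$~\cite[Proposition~3.3]{KMRR2}. We avoid that theorem, and Jordan decompositions altogether, by inserting
the elementary Lemma~\ref{lem:lower} between the descent and the lift.

Section~\ref{sec:detect} contains two lemmas on how the property can fail, and Section~\ref{sec:criterion} proves the criterion.
In Section~\ref{sec:presence} we solve the inequalities in the two cases of interest, and in Section~\ref{sec:conclusions} we collect
the classifications. No proof depends on a cited result.

\section{Detecting failure of the strong Lefschetz property}\label{sec:detect}

Write $\NN$ for the set of positive integers, and set $\ell = x_0 + \cdots + x_n$. For $\tup{d} \in \NN^{n+1}$ put
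\[
    A_{\tup{d}} = R/(x_0^{d_0}, \ldots, x_n^{d_n}) \qquad \text{and} \qquad t_{\tup{d}} = (d_0 - 1) + \cdots + (d_n - 1).
\]
We abbreviate these to $A$ and $t$ when only one tuple is in play. The monomials $x^{\tup{a}}$ with $0 \leq a_i < d_i$ form a basis
of $A$. Replacing each $a_i$ by $d_i - 1 - a_i$ shows that $\dim_K [A]_k = \dim_K [A]_{t-k}$.

\subsection{Witnesses}

A {\em witness} for a linear form $L$ on $A$ is a pair $(h, c)$, with $h \in A$ homogeneous and $c \in \NN$, such that
\[
    h \neq 0, \qquad L^c h = 0, \qquad \text{and} \qquad 2 \deg h + c \leq t.
\]
We call $c$ the {\em exponent} of the witness. The next lemma is standard.

\begin{lemma} \label{lem:witness}
    A linear form $L$ is a strong Lefschetz element of $A$ if and only if it has no witness.
\end{lemma}
\begin{proof}
    There is no witness exactly when the maps $\times L^{t-2k} : [A]_k \to [A]_{t-k}$, for $0 \leq 2k \leq t$, are all injective,
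    or equivalently bijective. This holds for a strong Lefschetz element. Conversely, suppose it holds, and consider
    $\times L^c : [A]_k \to [A]_{k+c}$ with $k + c \leq t$. If $2k + c \leq t$, this map is the first factor of the bijection
    $[A]_k \to [A]_{t-k}$, so it is injective. Otherwise it is the last factor of the bijection $[A]_{t-k-c} \to [A]_{k+c}$, so it is
    surjective.
\end{proof}

\subsection{A lowering operator}

The $\mathfrak{sl}_2$ argument from characteristic zero still gives information when $p > 0$.

\begin{lemma} \label{lem:lower}
    If $\ell$ has a witness on $A$, then $p > 0$ and $\ell$ has a witness on $A$ whose exponent is divisible by $p$.
\end{lemma}
\begin{proof}
    Define linear operators $F_i$ on the monomial basis of $A$ by $F_i x^{\tup{a}} = a_i(d_i - a_i)\, x^{\tup{a}}/x_i$, read as zero if
    $a_i = 0$. Then $F_i$ commutes with $x_j$ for $j \neq i$, and
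    \[
        (F_i x_i - x_i F_i)\, x^{\tup{a}} = \bigl( (a_i+1)(d_i - a_i - 1) - a_i(d_i - a_i) \bigr) x^{\tup{a}} = (d_i - 1 - 2a_i)\, x^{\tup{a}},
    \]
    including when $a_i = d_i - 1$. So for $F = F_0 + \cdots + F_n$, the commutator $F\ell - \ell F$ acts on $[A]_k$ as the scalar $t - 2k$.
    By induction on $j \geq 1$,
    \begin{equation} \label{eq:comm}
        F(\ell^j h) = \ell^j F(h) + j(t + 1 - 2k - j)\, \ell^{j-1} h \qquad \text{for } h \in [A]_k.
    \end{equation}

    Choose a witness $(h, c)$ with $k = \deg h$ minimal, and then with $c$ minimal, so that $\ell^{c-1} h \neq 0$. Taking $j = c+1$
    in~\eqref{eq:comm} gives $\ell^{c+1} F(h) = 0$. Since $2(k-1) + (c+1) \leq t$, the minimality of $k$ forces $F(h) = 0$. Taking
    $j = c$ now gives
    \[
        c\,(t + 1 - 2k - c) = 0 \quad \text{in } K.
    \]
    Both factors are positive integers, so $p > 0$ and $p$ divides one of them. The first factor is the least integer in the interval
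    $[c, t-2k]$, and the second is the number of integers in that interval. In either case the interval contains a multiple $c'$ of $p$,
    and $(h, c')$ is a witness.
\end{proof}

Lemmas~\ref{lem:witness} and~\ref{lem:lower} prove Theorem~\ref{thm:zero}.

\section{A criterion for the strong Lefschetz property}\label{sec:criterion}

In this section and the next, $p > 0$ and $q$ denotes one of $1, p, p^2, \ldots$. For $g \in R$ we write $g(x^q)$ for
$g(x_0^q, \ldots, x_n^q)$; thus $\ell(x^q) = \ell^q$. Fix $\tup{d} \in \NN^{n+1}$. To each $q$ and each $\tup{u} \in \NN^{n+1}$ we attach
a monomial and an integer,
\[
    m = \prod_{i=0}^n x_i^{\max\{d_i - qu_i,\, 0\}} \qquad \text{and} \qquad \varepsilon = \sum_{i=0}^n |d_i - qu_i| - n(q-1).
\]
In $A_{\tup{d}}$ we have $m \neq 0$ and $m x_i^{qu_i} = 0$ for every $i$. Moreover, the identity $2\max\{z, 0\} = |z| + z$ gives
\begin{equation} \label{eq:degree}
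    2 \deg m + q(t_{\tup{u}} + 1) = t_{\tup{d}} + 1 + \varepsilon.
\end{equation}

\begin{theorem} \label{thm:criterion}
    The algebra $A_{\tup{d}}$ has the strong Lefschetz property if and only if
    \[
        \sum_{i=0}^n |d_i - qu_i| \geq n(q-1)
    \]
    for every power $q$ of $p$ and every $\tup{u} \in \NN^{n+1}$.
\end{theorem}
\begin{proof}
    Suppose that $\varepsilon < 0$ for some $q$ and $\tup{u}$, and let $L$ be any linear form. As $L^q$ is a linear combination of the
    $x_i^q$, each monomial of $(L^q)^{t_{\tup{u}}+1}$ is divisible by some $x_i^{qu_i}$. Hence $L^{q(t_{\tup{u}}+1)} m = 0$ in $A_{\tup{d}}$.
    By~\eqref{eq:degree}, the pair $(m, q(t_{\tup{u}}+1))$ is a witness for $L$, so the property fails.

    Now suppose that $\varepsilon \geq 0$ for all $q$ and $\tup{u}$, and that $\ell$ nevertheless has a witness on $A_{\tup{d}}$.
    Exponents of witnesses lie between $1$ and $t_{\tup{d}}$, so there is a largest $q$ for which $\ell$ has a witness of the form $(h, qc)$
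    with $c \in \NN$. We construct a witness whose exponent is divisible by $pq$.

    {\em Descent.} Multiplication by $\ell^q = x_0^q + \cdots + x_n^q$ preserves exponent vectors modulo $q$. Keeping only the terms of $h$
    in one residue class, we may therefore assume that $h = x^{\tup{r}} g(x^q)$, where $g$ is a form and $0 \leq r_i < \min\{q, d_i\}$. Set
    $u_i = \lceil (d_i - r_i)/q \rceil \geq 1$. Since $r_i + qa_i < d_i$ is equivalent to $a_i < u_i$, for every $f \in R$ we have
    \begin{equation} \label{eq:transfer}
        x^{\tup{r}} f(x^q) = 0 \text{ in } A_{\tup{d}} \quad \Longleftrightarrow \quad f = 0 \text{ in } A_{\tup{u}}.
    \end{equation}
    Thus $g \neq 0$ and $\ell^c g = 0$ in $A_{\tup{u}}$.

    Let $m$ and $\varepsilon$ be attached to this $q$ and $\tup{u}$. From $r_i - q < d_i - qu_i \leq r_i$ we see that $m$ divides
    $x^{\tup{r}}$ and that $|d_i - qu_i| \leq q - 1$. The latter gives $\varepsilon \leq q - 1$.
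    Using $\varepsilon \geq 0$ in~\eqref{eq:degree}, we find
    \[
        2 \deg m + q(2 \deg g + c) \leq 2 \deg h + qc \leq t_{\tup{d}} < 2 \deg m + q(t_{\tup{u}} + 1).
    \]
    Hence $2 \deg g + c \leq t_{\tup{u}}$, and $(g, c)$ is a witness for $\ell$ on $A_{\tup{u}}$.

    {\em Lift.} By Lemma~\ref{lem:lower}, $\ell$ has a witness $(g', c')$ on $A_{\tup{u}}$ with $p \mid c'$. Represent $g'$ by a form in $R$,
    and put $h' = m\, g'(x^q) \in A_{\tup{d}}$. This element is nonzero, because its multiple $x^{\tup{r}} g'(x^q)$ is nonzero
    by~\eqref{eq:transfer}. As $\ell^{c'} g' \in (x_0^{u_0}, \ldots, x_n^{u_n})$ and $m$ annihilates each $x_i^{qu_i}$, we have
    $\ell^{qc'} h' = m \cdot (\ell^{c'} g')(x^q) = 0$. Using $\varepsilon \leq q-1$ in~\eqref{eq:degree}, we find
    \[
        2 \deg h' + qc' \leq 2 \deg m + q\, t_{\tup{u}} = t_{\tup{d}} + 1 + \varepsilon - q \leq t_{\tup{d}}.
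    \]
    So $(h', qc')$ is a witness on $A_{\tup{d}}$ with exponent divisible by $pq$, contrary to the choice of $q$. Therefore $\ell$ has no
    witness, and it is a strong Lefschetz element by Lemma~\ref{lem:witness}.
\end{proof}

\section{The presence of the strong Lefschetz property}\label{sec:presence}

From now on $n \geq 1$ and $d_0 \geq \cdots \geq d_n \geq 2$. Put $w_q(d) = q - 1 - \dist(d, q\NN)$, where $\dist(d, S)$ is the distance
from $d$ to the nearest element of $S$. Theorem~\ref{thm:criterion} says that $A_{\tup{d}}$ has the strong Lefschetz property if and only if
\begin{equation} \label{eq:w}
    w_q(d_0) + \cdots + w_q(d_n) < q
\end{equation}
for every $q$. This is automatic for $q = 1$. Two facts are immediate from the definition.
\begin{enumerate}
    \item[(a)] If $d \leq q$, then $w_q(d) = d - 1$. In particular, \eqref{eq:w} holds whenever $q > t$.
    \item[(b)] If $d \geq q/2$, then $w_q(d) = q - 1 - \dist(d, q\ZZ) \geq q/2 - 1$. Equality holds only if $q$ is even and
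        $d \equiv q/2 \pmod{q}$.
\end{enumerate}

\subsection{Characteristic two}

The values $q = 2$ and $q = 4$ exclude most tuples.

\begin{lemma} \label{lem:parity}
    If $p = 2$ and $A_{\tup{d}}$ has the strong Lefschetz property, then $n = 1$, one of $d_0$ and $d_1$ is odd, and the other is
    congruent to $2$ modulo $4$.
\end{lemma}
\begin{proof}
    By (b), for $d \geq 2$ congruent to $0, 1, 2, 3$ modulo $4$, the values of $w_2(d)$ are $1, 0, 1, 0$ and those of $w_4(d)$ are
    $3, 2, 1, 2$. So~\eqref{eq:w} allows at most one even $d_i$ when $q = 2$, and at most one odd $d_i$ when $q = 4$. Hence $n = 1$ and
    there is one of each. Finally $2 + 3 \geq 4$, so the even one is not divisible by $4$.
\end{proof}

\begin{lemma} \label{lem:two-var}
    Let $p = 2$ and $a \geq b \geq 2$. Suppose that one of $a$ and $b$ is odd and the other is congruent to $2$ modulo $4$. Then
    $A_{(a,b)}$ has the strong Lefschetz property if and only if $b \leq 3$.
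\end{lemma}
\begin{proof}
    Inequality~\eqref{eq:w} holds for $q = 2$, so consider $q \geq 4$. If $b = 2$, then $w_q(b) = 1$, and $w_q(a) \leq q - 2$ because $a$ is
    odd. If $b = 3$, then $w_q(b) = 2$, and $w_q(a) \leq q - 3$ because $a \equiv 2 \pmod 4$. In both cases~\eqref{eq:w} holds.

    Otherwise $b \geq 5$. Choose $q$ with $q/2 < b \leq q$, so that $q \geq 8$. By (a), $w_q(b) \geq q/2$. As $4$ divides $q/2$ but not
    $a$, (b) gives $w_q(a) \geq q/2$. Thus~\eqref{eq:w} fails.
\end{proof}

\subsection{Generation in a single degree}

Here $\tup{d} = (d, \ldots, d)$, and~\eqref{eq:w} reads $(n+1)\, w_q(d) < q$.

\begin{lemma} \label{lem:equal-two}
    Let $s$ be the largest integer with $p^{s-1} \mid (2d-1)(2d+1)$. Then $A_{(d,d)}$ has the strong Lefschetz property if and only if
    $p^s > 2d-2$.
\end{lemma}
\begin{proof}
    If $p = 2$, then $s = 1$ and both statements are false, the first by Lemma~\ref{lem:parity}. Let $p$ be odd. By (a), only the powers
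    $q \leq 2d-2$ matter. For these, (b) gives
    \[
        2 w_q(d) < q \iff \dist(d, q\ZZ) = \tfrac{q-1}{2} \iff 2d \equiv \pm 1 \!\!\!\pmod{q}.
    \]
    Since $2d-1$ and $2d+1$ are coprime, the last condition says that $q$ divides their product, that is, $q < p^s$. This holds for every
    power $q \leq 2d-2$ exactly when $p^s > 2d-2$.
\end{proof}

\begin{lemma} \label{lem:equal-many}
    If $n \geq 2$, then $A_{(d, \ldots, d)}$ has the strong Lefschetz property if and only if $p > t$.
\end{lemma}
\begin{proof}
    If $p > t$, apply (a). Suppose $p \leq t$. By Lemma~\ref{lem:parity} we may assume that $p$ is odd. If $d \leq p$, then
    $(n+1)\, w_p(d) = t \geq p$ by (a). If $d > p$, then $(n+1)\, w_p(d) \geq 3(p-1)/2 \geq p$ by (b). Either way~\eqref{eq:w} fails for $q = p$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Lemmas~\ref{lem:parity} and~\ref{lem:two-var} together give the first of Cook's theorems. The field need not be infinite in either theorem.

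\begin{theorem} \label{thm:two}
    Let $K$ have characteristic two, let $n \geq 1$, and let $d_0 \geq \cdots \geq d_n \geq 2$. The algebra
    $K[x_0, \ldots, x_n]/(x_0^{d_0}, \ldots, x_n^{d_n})$ has the strong Lefschetz property precisely in the following cases:
    \begin{enumerate}
        \item $n = 1$, $d_1 = 2$, and $d_0$ is odd;
        \item $n = 1$, $d_1 = 3$, and $d_0 \equiv 2 \pmod{4}$.
    \end{enumerate}
\end{theorem}

The second is the union of Theorem~\ref{thm:zero}, which was proved in Section~\ref{sec:detect}, and Lemmas~\ref{lem:equal-two}
and~\ref{lem:equal-many}.

\begin{theorem} \label{thm:equal}
    Let $K$ have characteristic $p$, let $n \geq 1$, and let $d \geq 2$. The algebra $K[x_0, \ldots, x_n]/(x_0^d, \ldots, x_n^d)$ has the
    strong Lefschetz property precisely in the following cases:
    \begin{enumerate}
        \item $p = 0$;
        \item $p > 0$, $n = 1$, and $p^s > 2(d-1)$, where $s$ is the largest integer for which $p^{s-1}$ divides $(2d-1)(2d+1)$;
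        \item $n \geq 2$ and $p > (n+1)(d-1)$.
    \end{enumerate}
\end{theorem}

The criterion also contains the later classifications. For $n = 1$ it is a restatement of the conditions on remainders modulo $q$
that Nicklasson derives from Han's theorem in~\cite[Section~3]{Ni}. For $n \geq 2$ it yields the theorem of Lundqvist and
Nicklasson~\cite[Theorem~3.8]{LN} in the following form.

\begin{corollary}
    Let $p > 0$, $n \geq 2$, and $d_0 \geq \cdots \geq d_n \geq 2$. Then $A_{\tup{d}}$ has the strong Lefschetz property if and only if
    $(d_1 - 1) + \cdots + (d_n - 1) \leq \dist(d_0, p\NN)$.
\end{corollary}
\begin{proof}
    If $d_1 \leq p$, then for $q \geq p$ inequality~\eqref{eq:w} reads $\sum_{i \geq 1} (d_i - 1) \leq \dist(d_0, q\NN)$, and $q = p$ is the
    strongest case. If $d_1 > p$, then the stated inequality is false. The property also fails: by Lemma~\ref{lem:parity} if $p = 2$, and
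    otherwise because $w_p(d_0)$ and $w_p(d_1)$ are at least $(p-1)/2$ while every other $w_p(d_i)$ is at least $1$.
\end{proof}

\end{document}
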